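\documentclass[oneside]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\ii}{\mathbf{i}}
\newcommand{\om}{\omega}
\newcommand{\eps}{\varepsilon}
\newcommand{\Ob}{\overline{\Omega}}
\newcommand{\bo}{\partial\Omega}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}

\begin{document}

\title[Non-zero constraints by interpolation]{Local non-zero constraints in
PDEs by interpolation in the frequency}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of a theorem of Alberti: non-zero constraints satisfied
by solutions of the Helmholtz equation at frequency zero also hold, locally
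and with a uniform lower bound, at finitely many frequencies fixed in advance.
The proof clears the resonances by Cramer's rule and reaches the chosen
frequencies by Lagrange interpolation. It treats absorbing and non-absorbing
media together, and uses elliptic estimates at frequency zero only. It also
shows that the number of frequencies is independent of the bandwidth, and that
the lower bound can be taken proportional to a power of the bandwidth. The same
argument covers Maxwell's equations.
\end{abstract}

\maketitle

\section{Introduction}

Let $\Omega\subseteq\R^d$ be a smooth bounded domain, and consider the problems
\begin{equation}\label{eq:helm}
\left\{\begin{array}{ll}
-\dv(a\nabla u_\om^i)-(\om^2\eps+\ii\om\sigma)\,u_\om^i=0 & \text{in }\Omega,\\
u_\om^i=\varphi_i & \text{on }\bo,
\end{array}\right.
\qquad i=1,\dots,b.
\end{equation}
Reconstruction formulae in hybrid imaging involve division by quantities such
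as $u_\om^1$ or $\det[\nabla u_\om^2\ \cdots\ \nabla u_\om^{d+1}]$. They
therefore call for lower bounds of the form
\begin{equation}\label{eq:constraints}
\bigl|\zeta^j(u_\om^1,\dots,u_\om^b)(x)\bigr|\ge C,\qquad j=1,\dots,r.
\end{equation}
At a single frequency, suitable boundary values can be obtained from complex
geometric optics solutions \cite{BU10} or from the Runge approximation
\cite{BU13}. Both constructions depend on the coefficients, which are the
unknowns of the imaging problem.

Alberti \cite{A13,AII} proposed to fix boundary values for which
\eqref{eq:constraints} holds at $\om=0$, and to let the frequency depend on
$x$; see also the monograph \cite{AC18}. The main theorem of \cite{A15} makes
this quantitative. If $n$ equally spaced frequencies are taken in a given band
$\A$, then at each point one of them satisfies \eqref{eq:constraints}, with $n$
and $C$ determined by a priori bounds.

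The proof in \cite{A15} separates the cases $\sigma=0$ and $\sigma>0$, each
with its own well-posedness estimate at complex frequencies. In the first case,
Weyl's bounds are used to shrink $\A$ to an interval away from the spectrum. A
good frequency in $\A$ is then found by quantitative unique continuation, made
explicit through a theorem of Momm \cite{Momm} and transferred to an ellipse by
a conformal map. Finally, bounds on $\partial_\om u_\om^i$ and a covering
argument move this frequency onto the grid.

Here these steps are replaced by two elementary lemmata. The first bounds the
value at $0$ of a holomorphic function directly by its values on the grid. The
second produces a finite determinant $\Delta(\om)$ such that
$\Delta(\om)u_\om^i$ is bounded a priori on a whole disc. We apply the first
lemma to the product of the constraints and a power of $\Delta$. A grid point
where this product is not small satisfies all the constraints and is
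automatically non-resonant, so the spectrum never has to be located.

Three ideas are retained from \cite{A13,A15}: holomorphic continuation from
$\om=0$, taking the product of the constraints, and cancelling poles by a
scalar factor (in \cite{A15}, a product over eigenvalues). The two lemmata are
classical in nature. Sharper forms of Lemma~\ref{lem:interp} are known in the
theory of optimal recovery; see \cite[Theorem~7]{TT} and the work of Osipenko
cited there. Lemma~\ref{lem:cramer} is the usual proof of the analytic Fredholm
theorem \cite[Theorem~VI.14]{RS} with the constants tracked, and the same
reduction is used in \cite{DHHK} to count eigenvalues. Our contribution is to
combine them in this problem.

Section~\ref{sec:main} contains the statements and Section~\ref{sec:proofs} the
proofs. The proof for the Helmholtz equation is complete at the end of
\S\,\ref{sub:helm}. An application is given in Section~\ref{sec:appl}, and an
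open question in Section~\ref{sec:concl}. Appendix~\ref{sec:tools} states the
classical estimates that we quote; none of them involves the frequency.

\section{Main results}\label{sec:main}

Throughout, $\kappa\ge0$ is an integer and products of Banach spaces carry the
maximum norm. A map between complex Banach spaces is holomorphic if it is
complex Fr\'echet differentiable or, equivalently, continuous and holomorphic
along complex lines \cite{Muj}. With $X=C^\kappa(\Ob;\C^N)$, the constraints
are given by a holomorphic map $\zeta\colon X^b\to C(\Ob;\C)^r$ such that
\begin{equation}\label{eq:zeta}
\|\zeta(u)\|\le c_\zeta\,(1+\|u\|^s),\qquad u\in X^b,
\end{equation}
for some $c_\zeta>0$ and some integer $s\ge1$.

Fix $M>0$. An \emph{$(n,h)$-grid} is a set of $n$ points of $(0,M]$ whose
mutual distances are at least $h>0$. The main example is the set $K^{(n)}$ of
$n\ge2$ equally spaced points of a band $\A=[K_{min},K_{max}]\subseteq(0,M]$,
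endpoints included. For this set $h=|\A|/(n-1)$, where $|\A|=K_{max}-K_{min}>0$.

\subsection{The Helmholtz equation}

Here $d\ge2$ and $N=1$. Take $\Lambda>0$ and $\alpha\in(0,1)$, and set
$m=\max(\kappa-1,0)$. We suppose that $a\in L^\infty(\Omega;\R^{d\times d})$
and
\begin{gather}
a=a^T,\quad \Lambda^{-1}|\xi|^2\le\xi\cdot a\xi\le\Lambda|\xi|^2
\ \ (\xi\in\R^d),\quad
a\in C^{\kappa-1,\alpha}(\Ob)\text{ if }\kappa\ge1,\label{eq:a}\\
\eps,\sigma\in W^{m,\infty}(\Omega;\C),\qquad
\varphi_1,\dots,\varphi_b\in C^{\kappa,\alpha}(\Ob;\C).\label{eq:data}
\end{gather}
Let $u_0^i\in C(\Ob)\cap H^1_{loc}(\Omega)$ solve \eqref{eq:helm} with $\om=0$.
For other frequencies we look for $u_\om^i$ in $u_0^i+H_0^1(\Omega)$. This is
the usual weak formulation whenever $\varphi_i\in H^1(\Omega)$, and it remains
meaningful for all $\varphi_i$ when $\kappa=0$. Let $D$ be the set of those
$\om$ for which \eqref{eq:helm} with zero boundary value has only the trivial
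solution in $H_0^1(\Omega)$. We abbreviate $u_\om=(u_\om^1,\dots,u_\om^b)$.

\begin{defn}[\cite{A15}]\label{def:complete}
Let $K\subseteq(0,M]$ be finite. The set $K\times\{\varphi_1,\dots,\varphi_b\}$
is \emph{$(\zeta,C)$-complete in $\Omega'\subseteq\Omega$} if $\Omega'$ is a
union of relatively open sets $\Omega'_\om$, $\om\in K\cap D$, such that
\eqref{eq:constraints} holds for all $x\in\Omega'_\om$.
\end{defn}

\begin{thm}\label{thm:helm}
Assume \eqref{eq:zeta}, \eqref{eq:a} and \eqref{eq:data}. Let
$\Omega'\subseteq\Omega$ and $C_0>0$ be such that
\begin{equation}\label{eq:zero}
|\zeta^j(u_0)(x)|\ge C_0,\qquad j=1,\dots,r,\quad x\in\Omega'.
\end{equation}
There are $n\ge2$ and $c>0$, depending only on $\Omega$, $\Lambda$, $M$,
$\kappa$, $\alpha$, $c_\zeta$, $s$, $r$, $C_0$ and on upper bounds for the
norms of $a$, $\eps$, $\sigma$, $\varphi_i$ in the spaces above, such that
\[
K\times\{\varphi_1,\dots,\varphi_b\}\quad\text{is
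$(\zeta,c\,h^{n-1})$-complete in }\Omega'
\]
for every $(n,h)$-grid $K$. In particular,
$K^{(n)}\times\{\varphi_1,\dots,\varphi_b\}$ is $(\zeta,C)$-complete in
$\Omega'$ with $C=c\,\bigl(|\A|/(n-1)\bigr)^{n-1}$.
\end{thm}

\begin{rem}
This contains \cite[Theorem~1]{A15}, which assumes in addition that
$d\in\{2,3\}$, that $\Lambda^{-1}\le\eps\le\Lambda$, that $\sigma=0$ or
$\Lambda^{-1}\le\sigma\le\Lambda$, and that the derivative of $\zeta$ obeys a
bound like \eqref{eq:zeta}. Under these assumptions our set $D$ agrees on
$(0,M]$ with the one used there: it omits the square roots of the Dirichlet
eigenvalues if $\sigma=0$, and omits nothing otherwise.
\end{rem}

\begin{rem}
In \cite{A15} the number $n$ depends on $|\A|$. Here it does not, and it grows
at most like $\log(1/C_0)$ as $C_0\to0$. Formulae for $n$ and $c$ appear in the
proof of Proposition~\ref{prop:main}.
\end{rem}

\subsection{Maxwell's equations}

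Here $d=3$, $N=6$, and $\bo$ is connected and simply connected, with outer
normal $\nu$. Take $3<p<\infty$. We suppose that
\begin{equation}\label{eq:maxdata}
\begin{gathered}
\mu,\eps,\sigma\in W^{\kappa+1,p}(\Omega;\R^{3\times3})
\text{ are symmetric, with eigenvalues in }[\Lambda^{-1},\Lambda],\\
\varphi_i\in W^{\kappa+1,p}(\Omega;\C^3),\qquad
\curl\varphi_i\cdot\nu=0\text{ on }\bo.
\end{gathered}
\end{equation}
Let $H^\mu$ be the space of fields $H\in H(\curl,\Omega)$ with $\dv(\mu H)=0$
in $\Omega$ and $\mu H\cdot\nu=0$ on $\bo$. For $\om\ge0$, denote by
$u_\om^i=(E,H)$ the unique solution in $H(\curl,\Omega)\times H^\mu$ of
\begin{equation}\label{eq:max}
\curl E=\ii\om\mu H,\quad \curl H=(\sigma-\ii\om\eps)E\quad\text{in }\Omega,
\qquad E\times\nu=\varphi_i\times\nu\quad\text{on }\bo
\end{equation}
(see \cite{AII}). Definition~\ref{def:complete} applies with $D=(0,M]$. Given a
real, uniformly elliptic tensor $\hat\sigma$, let $\hat u_0^i$ be the solution
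for $\om=0$ with $\sigma$ replaced by $\hat\sigma$. The following statement
contains \cite[Theorem~2]{A15}.

\begin{thm}\label{thm:max}
Assume \eqref{eq:zeta} and \eqref{eq:maxdata}, and take $C_0>0$. There are
$n\ge2$ and $c,\delta>0$, depending only on $\Omega$, $\Lambda$, $M$, $\kappa$,
$p$, $c_\zeta$, $s$, $r$, $C_0$ and on upper bounds for the $W^{\kappa+1,p}$
norms of $\mu$, $\eps$, $\sigma$, $\varphi_i$, with the following property. If
$\|\sigma-\hat\sigma\|_{W^{\kappa+1,p}}\le\delta$ and
\[
|\zeta^j(\hat u_0^1,\dots,\hat u_0^b)(x)|\ge C_0,\qquad
j=1,\dots,r,\quad x\in\Omega,
\]
then $K\times\{\varphi_1,\dots,\varphi_b\}$ is $(\zeta,c\,h^{n-1})$-complete in
$\Omega$ for every $(n,h)$-grid $K$.
\end{thm}

\section{Proofs of the non-zero constraints}\label{sec:proofs}

Both theorems follow from Proposition~\ref{prop:main}, which is proved in
\S\,\ref{sub:holo}. Its hypotheses are checked for the Helmholtz equation in
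\S\,\ref{sub:helm} and for Maxwell's equations in \S\,\ref{sub:max}.

\subsection{Holomorphic functions}\label{sub:holo}

Let $U\subseteq\C$ be an open disc of diameter $\ell$ containing $[0,M]$. Let
$\chi$ be a M\"obius map of $U$ onto the unit disc with $\chi(0)=0$, and set
$\rho=\max_{[0,M]}|\chi|<1$. For the Helmholtz equation we only need
$U=B(0,2M)$, for which $\chi(\om)=\om/(2M)$ and $\rho=1/2$.

\begin{lem}\label{lem:interp}
If $g\colon U\to\C$ is bounded and holomorphic and $K$ is an $(n,h)$-grid, then
\[
|g(0)|\le\rho^n\sup_U|g|+2n\,(\ell/h)^{n-1}\max_K|g|.
\]
\end{lem}

\begin{proof}
Write $K=\{\om_1,\dots,\om_n\}$. The Lagrange polynomial
\[
L(\om)=\sum_{k=1}^n g(\om_k)\prod_{l\ne k}\frac{\om-\om_l}{\om_k-\om_l}
\]
is bounded on $U$ by $\tau=n(\ell/h)^{n-1}\max_K|g|$. The function
$(g-L)\circ\chi^{-1}$ vanishes at the points $z_k=\chi(\om_k)$. By the maximum
principle, dividing it by the Blaschke product
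$\prod_k(z-z_k)/(1-\bar z_kz)$ does not increase its supremum. Evaluating the
quotient at $z=0$ gives
\[
|g(0)-L(0)|\le|z_1\cdots z_n|\,\sup_U|g-L|\le\rho^n\sup_U|g|+\tau.
\]
Since $|L(0)|\le\tau$, the claim follows.
\end{proof}

Take $\beta\in(0,1)$ and set $Y=C^{\kappa,\beta}(\Ob;\C^N)\subseteq X$. We
consider families of operators such that
\begin{equation}\label{eq:T}
U\ni\om\mapsto T_\om\in\mathcal B(X,Y)\text{ is holomorphic},\qquad
\|T_\om\|\le A,\qquad T_0=0.
\end{equation}

\begin{lem}\label{lem:cramer}
There is $B>0$, depending only on $X$, $Y$ and $A$, with the following
property. If \eqref{eq:T} holds, there is a holomorphic function
$\Delta\colon U\to\C$ with $\Delta(0)=1$ and $|\Delta|\le B$ such that, wherever
$\Delta(\om)\ne0$, the operator $I-T_\om$ is invertible on $X$ and
\[
\|(I-T_\om)^{-1}\|\le B/|\Delta(\om)|.
\]
\end{lem}

\begin{proof}
Choose a bounded operator $P\colon Y\to X$ with finite-dimensional range $V$,
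depending only on $X$, $Y$ and $A$, such that
\[
\|y-Py\|_X\le(2A)^{-1}\|y\|_Y,\qquad y\in Y.
\]
For instance, extend $y$ by a bounded linear operator to a periodic
$C^{\kappa,\beta}$ function on $\R^d$, and convolve with a Fej\'er kernel
$\mathcal K$. Convolution commutes with derivatives, so the error in $X$ is at
most $C\|y\|_Y\int|t|^\beta\mathcal K(t)\,dt$. The integral, taken over the
period cell centred at $0$, tends to zero as the order of $\mathcal K$ grows.

By the Neumann series, $R_\om=\bigl(I-(I-P)T_\om\bigr)^{-1}$ exists on $X$, is
holomorphic in $\om$, and has norm at most $2$. Moreover
\[
(I-T_\om)R_\om=I-F_\om,\qquad\text{where }F_\om=PT_\om R_\om\colon X\to V.
\]
Let $\Delta(\om)$ and $J_\om$ be the determinant and the adjugate of
$(I-F_\om)|_V$. In a fixed basis of $V$ they are polynomials in the entries of
$F_\om|_V$, and $\|F_\om\|\le2A\|P\|$. Hence they are holomorphic and bounded
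in terms of $X$, $Y$ and $A$. Also $\Delta(0)=1$, because $F_0=0$.

Suppose that $\Delta(\om)\ne0$. Then $I-F_\om$ is injective, since its kernel
lies in $V$, and by Cramer's rule $I+\Delta(\om)^{-1}J_\om F_\om$ is a right
inverse. Thus $I-T_\om$ is invertible, and
\[
\Delta(\om)(I-T_\om)^{-1}=R_\om\bigl(\Delta(\om)I+J_\om F_\om\bigr)
\]
is bounded in terms of $X$, $Y$ and $A$.
\end{proof}

\begin{prop}\label{prop:main}
Assume \eqref{eq:zeta} and \eqref{eq:T}, and let
$U\ni\om\mapsto f_\om\in X^b$ be holomorphic with $\|f_\om\|\le A$. Given
$C_0>0$, there are $n\ge2$ and $c>0$, depending only on $X$, $Y$, $U$, $M$,
$A$, $c_\zeta$, $s$, $r$ and $C_0$, with the following property. If
$x\in\Omega$ satisfies $\min_j|\zeta^j(f_0)(x)|\ge C_0$, then every
$(n,h)$-grid contains a point $\om$ at which $I-T_\om$ is invertible and
\[
\min_j|\zeta^j(u_\om)(x)|>c\,h^{n-1},\qquad
\text{where }u_\om^i=(I-T_\om)^{-1}f_\om^i.
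\]
\end{prop}

\begin{proof}
Take $\Delta$ and $B$ from Lemma~\ref{lem:cramer}. On $\{\Delta\ne0\}$ the map
$\om\mapsto u_\om$ is holomorphic and $\|u_\om\|\le AB/|\Delta(\om)|$. By
\eqref{eq:zeta}, the holomorphic functions $\theta^j(\om)=\zeta^j(u_\om)(x)$
satisfy
\[
|\Delta^s\theta^j|\le B_1:=c_\zeta B^s(1+A^s).
\]
Set
\[
g=\Delta\prod_{j=1}^r\bigl(\Delta^s\theta^j\bigr),\qquad\text{so that}\qquad
|g|\le B_1^r|\Delta|\le BB_1^r.
\]
The zeros of $\Delta$ are isolated, so they are removable singularities of $g$,
and $g$ vanishes at them. Since $u_0=f_0$, we have $|g(0)|\ge C_0^r$.

Let $n\ge2$ be the least integer with $\rho^nBB_1^r<C_0^r/2$. By
Lemma~\ref{lem:interp}, every $(n,h)$-grid contains a point $\om$ with
\[
|g(\om)|>\frac{C_0^r}{4n}\Bigl(\frac h\ell\Bigr)^{n-1}.
\]
In particular $\Delta(\om)\ne0$, so $I-T_\om$ is invertible. For each $j$ we
have $|g(\om)|\le B^{s+1}B_1^{r-1}|\theta^j(\om)|$. The claim follows with
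$c=C_0^r/\bigl(4n\,\ell^{n-1}B^{s+1}B_1^{r-1}\bigr)$.
\end{proof}

\subsection{The Helmholtz equation}\label{sub:helm}

\begin{proof}[Proof of Theorem~\ref{thm:helm}]
Let $G$ be the inverse of $-\dv(a\nabla\,\cdot\,)$ with zero boundary values.
Set
\[
U=B(0,2M),\qquad q_\om=\om^2\eps+\ii\om\sigma,\qquad
T_\om u=G(q_\om u),\qquad f_\om^i=u_0^i.
\]
Multiplication by $\eps$ or $\sigma$ maps $X$ boundedly into $W^{m,\infty}$,
and $T_\om$ is a polynomial in $\om$ with $T_0=0$. By the classical estimates
of Proposition~\ref{prop:elliptic}, the hypotheses of
Proposition~\ref{prop:main} hold with $\beta$ and $A$ depending only on the
quantities listed in the theorem. Let $n$ and $c$ be the resulting constants.

Suppose that $I-T_\om$ is invertible on $X$. Then
$u_\om^i=(I-T_\om)^{-1}u_0^i$ satisfies $u_\om^i=u_0^i+G(q_\om u_\om^i)$, which
is \eqref{eq:helm}. Moreover $\om\in D$. Indeed, if $v\in H_0^1(\Omega)$ solves
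the homogeneous problem, then the symmetry of $a$ gives
\[
\int_\Omega q_\om v\,T_\om u=\int_\Omega a\nabla v\cdot\nabla T_\om u
=\int_\Omega q_\om v\,u,\qquad u\in X.
\]
As $I-T_\om$ maps $X$ onto $X$, we obtain $q_\om v=0$, and so $v=G(q_\om v)=0$.

Now let $K$ be an $(n,h)$-grid. For $\om\in K$ put
\[
\Omega'_\om=\bigl\{x\in\Omega':\min_j|\zeta^j(u_\om)(x)|>c\,h^{n-1}\bigr\}
\]
if $I-T_\om$ is invertible, and $\Omega'_\om=\emptyset$ otherwise. These sets
are relatively open, and by \eqref{eq:zero} and Proposition~\ref{prop:main}
they cover $\Omega'$.
\end{proof}

\subsection{Maxwell's equations}\label{sub:max}

We write \eqref{eq:max} in the form $u=f_\om+T_\om u$. The use of vector
potentials together with Schauder estimates for the scalar potentials follows
\cite{A18}.

\begin{proof}[Proof of Theorem~\ref{thm:max}]
We call a constant \emph{a priori} if it depends only on the quantities listed
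in the theorem. Set $\beta=1-3/p$ and $Z=C^{\kappa,\beta}(\Ob;\C^3)$. Then
$Y=Z^2$ and $W^{\kappa+1,p}\subseteq Z\subseteq W^{\kappa,p}$.

\emph{Step 1: the static problem.} Let $\eta=(2\Lambda^2)^{-1}$, $t=M^2/\eta$
and $U=B(\ii t,t+\eta)$. This disc contains $[0,M]$ and lies in
$\{\Im\om>-\eta\}$. Let $\Gamma$ be the open set of all
$\gamma\in C^{\kappa,\beta}(\Ob;\C^{3\times3})$ such that
\[
\|\gamma\|_{C^{\kappa,\beta}}<\Lambda',\qquad
\Re(\gamma\xi\cdot\bar\xi)>(2\Lambda)^{-1}\ \text{ on $\Ob$ for all }
\xi\in\C^3,\ |\xi|=1.
\]
For a large a priori $\Lambda'$, the set $\Gamma$ contains
$\gamma_\om=\sigma-\ii\om\eps$ for every $\om\in U$, as well as a ball of a
priori radius centred at $\sigma$.

Let $\Phi_1,\Phi_2$ and $Q_\gamma,Q'_\mu$ be the operators of
Propositions~\ref{prop:potentials} and \ref{prop:schauder}. For
$\gamma\in\Gamma$ and $v\in Z$, define $S_\gamma v=(E,H)$ by
\[
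E=v-Q_\gamma(\gamma v),\qquad
H=\Phi_2(\gamma E)-Q'_\mu\bigl(\mu\,\Phi_2(\gamma E)\bigr).
\]
By the definition of $Q_\gamma$ we have $\dv(\gamma E)=0$, and therefore
\begin{equation}\label{eq:S}
\curl E=\curl v,\qquad E\times\nu=v\times\nu,\qquad
\curl H=\gamma E,\qquad H\in H^\mu.
\end{equation}
The operators $S_\gamma\colon Z\to Y$ are bounded a priori. They are
holomorphic in $\gamma\in\Gamma$, because
$Q_{\gamma+\gamma'}=(I+Q_\gamma\gamma')^{-1}Q_\gamma$ for small $\gamma'$.

\emph{Step 2: the fixed point equation.} By \eqref{eq:maxdata} and
Proposition~\ref{prop:potentials}, the field
$\psi_i=\varphi_i-\Phi_1\curl\varphi_i\in Z$ satisfies $\curl\psi_i=0$ and
$\psi_i\times\nu=\varphi_i\times\nu$. Set
\[
f_\om^i=S_{\gamma_\om}\psi_i,\qquad
T_\om(E,H)=\ii\om\,S_{\gamma_\om}\Phi_1(\mu H).
\]
By Step 1, the hypotheses of Proposition~\ref{prop:main} hold with an a priori
$A$. If $(E,H)=f_\om^i+T_\om(E,H)$, then \eqref{eq:S} holds with
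$\gamma=\gamma_\om$ and $v=\psi_i+\ii\om\Phi_1(\mu H)$. In particular
$H\in H^\mu$, so that $\curl\Phi_1(\mu H)=\mu H$. Hence $(E,H)$ solves
\eqref{eq:max}.

\emph{Step 3: the constraints at $\om=0$.} For each $x$ and $j$, the function
\[
\gamma\mapsto\zeta^j(S_\gamma\psi_1,\dots,S_\gamma\psi_b)(x)
\]
is holomorphic and bounded a priori on $\Gamma$. By Cauchy's estimate there is
an a priori $\delta>0$ such that, if
$\|\sigma-\hat\sigma\|_{W^{\kappa+1,p}}\le\delta$, then $\hat\sigma\in\Gamma$
and the values of this function at $\sigma$ and $\hat\sigma$ differ by at most
$C_0/2$. By \eqref{eq:S} we have $S_{\hat\sigma}\psi_i=\hat u_0^i$, while
$S_\sigma\psi_i=f_0^i$. Thus $|\zeta^j(f_0)|\ge C_0/2$ in $\Omega$. We apply
Proposition~\ref{prop:main} with $C_0/2$, and define the open cover as in
\S\,\ref{sub:helm}.
\end{proof}

\section{An application to hybrid imaging}\label{sec:appl}

Corollaries~1 and~2 of \cite{A15} are obtained by checking the constraints at
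$\om=0$, so they now hold with $n$ independent of the band. We record the case
used in quantitative thermo-acoustic tomography; see \cite{AGJN} and
\cite[\S\,4.2]{A15}.

\begin{cor}
Let $a=\eps=1$, $\|\sigma\|_{L^\infty}\le\Lambda$ and
$(\varphi_1,\dots,\varphi_{d+1})=(1,x_1,\dots,x_d)$. There are $n\ge2$ and
$c>0$, depending only on $\Omega$, $\Lambda$ and $M$, such that for every band
$\A\subseteq(0,M]$ and every $x\in\Omega$ some $\om\in K^{(n)}\cap D$ satisfies
\[
|u_\om^1(x)|\ge c\,|\A|^{n-1},\qquad
\Bigl|\det\begin{bmatrix}u_\om^1&\cdots&u_\om^{d+1}\\
\nabla u_\om^1&\cdots&\nabla u_\om^{d+1}\end{bmatrix}(x)\Bigr|
\ge c\,|\A|^{n-1}.
\]
\end{cor}

\begin{proof}
Since $u_0^i=\varphi_i$, both quantities equal $1$ at $\om=0$. Apply
Theorem~\ref{thm:helm} with $\kappa=1$, $\alpha=1/2$, $s=d+1$ and $C_0=1$.
\end{proof}

\section{Conclusions}\label{sec:concl}

The equation enters the proof only through the representation
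$u_\om=f_\om+T_\om u_\om$, where $T_\om$ is holomorphic and gains a little
regularity. The resulting $n$ is independent of the band, but it depends on the
rank of $P$ in Lemma~\ref{lem:cramer} and may be very large. For real analytic
coefficients, $d+1$ generic frequencies suffice on compact subsets of $\Omega$,
without an a priori lower bound \cite{AC16}. We do not know the optimal value
of $n$ in Theorem~\ref{thm:helm}.

\appendix

\section{Classical estimates}\label{sec:tools}

\subsection{The conductivity equation}

This is the only result on PDEs used for Theorem~\ref{thm:helm}.

\begin{prop}\label{prop:elliptic}
Assume \eqref{eq:a}. For $f\in W^{m,\infty}(\Omega;\C)$, let
$Gf\in H_0^1(\Omega)$ solve $-\dv(a\nabla Gf)=f$. There are $\beta\in(0,1)$ and
$C>0$, depending only on $\Omega$, $\Lambda$, $\kappa$, $\alpha$ and, if
$\kappa\ge1$, on a bound for $\|a\|_{C^{\kappa-1,\alpha}}$, such that
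\[
\|Gf\|_{C^{\kappa,\beta}(\Ob)}\le C\|f\|_{W^{m,\infty}(\Omega)},\qquad
\|u_0^i\|_{C^\kappa(\Ob)}\le C\|\varphi_i\|_{C^{\kappa,\alpha}(\Ob)}.
\]
\end{prop}

These are the De Giorgi--Nash and Schauder estimates, applied to real and
imaginary parts. In \cite{GT}, see Theorem~8.16 for the supremum bound;
Theorems~8.29 and~8.30 for $\kappa=0$; Theorems~8.33 and~8.34 for $\kappa=1$;
and Theorems~6.6, 6.14, 6.19 and Problem~6.2 for $\kappa\ge2$. If $\kappa\ge1$
one may take $\beta=\alpha$.

\subsection{Vector and scalar potentials}

The next two results are used only for Theorem~\ref{thm:max}. Let
$\Omega\subseteq\R^3$ be as in that theorem.

\begin{prop}[\cite{AS,KY}]\label{prop:potentials}
There are bounded linear operators
$\Phi_1,\Phi_2\colon W^{\kappa,p}(\Omega;\C^3)\to W^{\kappa+1,p}(\Omega;\C^3)$,
depending only on $\Omega$, $\kappa$ and $p$, such that for every $v$:
\begin{enumerate}
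\item $\Phi_1v\times\nu=0$ on $\bo$;
\item $\curl\Phi_1v=v$ if $\dv v=0$ in $\Omega$ and $v\cdot\nu=0$ on $\bo$;
\item $\curl\Phi_2v=v$ if $\dv v=0$ in $\Omega$.
\end{enumerate}
\end{prop}

These are the vector potentials in the two Helmholtz decompositions
$v=\nabla w_k+\curl\Phi_kv$, with $w_1\in W^{1,p}(\Omega)$ and
$w_2\in W_0^{1,p}(\Omega)$. There are no harmonic parts, because $\bo$ is a
topological sphere.

\begin{prop}[{\cite[Chapter~6]{Mor}}]\label{prop:schauder}
Let $\beta\in(0,1)$ and $\lambda>0$, and let
$\gamma\in C^{\kappa,\beta}(\Ob;\C^{3\times3})$ satisfy
$\Re(\gamma\xi\cdot\bar\xi)\ge\lambda|\xi|^2$ for all $\xi\in\C^3$. For
$v\in C^{\kappa,\beta}(\Ob;\C^3)$ set $Q_\gamma v=\nabla w$, where
$w\in H_0^1(\Omega)$ solves
\[
\int_\Omega(\gamma\nabla w-v)\cdot\nabla\phi=0,\qquad\phi\in H_0^1(\Omega).
\]
Define $Q'_\gamma$ in the same way, with $H^1(\Omega)/\C$ in place of
$H_0^1(\Omega)$. Then $Q_\gamma$ and $Q'_\gamma$ are bounded on
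$C^{\kappa,\beta}(\Ob;\C^3)$, with norms controlled by $\Omega$, $\kappa$,
$\beta$, $\lambda$ and a bound for $\|\gamma\|_{C^{\kappa,\beta}}$.
\end{prop}

This is the Lax--Milgram theorem combined with the Schauder estimates for the
strongly elliptic system satisfied by $(\Re w,\Im w)$.

\end{document}
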